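\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\K}{\mathcal K}
\newcommand{\BR}{\mathcal B_R}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[The Kac model for fermions]{The Kac model for fermions with unbounded cross-sections: sharp rate and uniform in time convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $N$-particle jump process with exclusion introduced by Colangeli, Pezzotti and Pulvirenti. For every measurable cross-section of at most linear growth, including hard spheres and the weak-coupling kernel, we derive the homogeneous fermionic Uehling-Uhlenbeck equation, with the optimal rate $N^{-1/3}$ for the marginals in $L^1$. For hard spheres we also prove convergence uniformly in time. An example shows that $L^1$ convergence of all the initial marginals is not a sufficient hypothesis.
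\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic task of kinetic theory is to obtain its equations as limits of particle systems. For a quantum gas the expected limit is the equation of Nordheim \cite{Nordheim} and Uehling and Uhlenbeck \cite{UU} (U-U equation below). For spatially homogeneous fermions it is
\begin{equation}\label{UU}
\partial_tf=Q(f):=\int B(v-v_*,\omega)\big[f'f_*'(1-\alpha f)(1-\alpha f_*)-ff_*(1-\alpha f')(1-\alpha f_*')\big]\,dv_*\,d\omega ,
\end{equation}
where $f_*,f',f_*'$ are the values of $f$ at $v_*$ and at the outgoing velocities $v',v_*'$. The weak-coupling limit of the Schr\"odinger dynamics with a radial potential $\Phi$ suggests, in suitable units, the cross-section
\begin{equation}\label{born}
B(z,\omega)=|z\cdot\omega|\,\big|\widehat\Phi(|z\cdot\omega|)-\widehat\Phi(|z-(z\cdot\omega)\omega|)\big|^2 ,
\end{equation}
see \cite{BCEP,ESY}. The other standard example is the hard-sphere kernel $B=|z\cdot\omega|$. The Cauchy problem for \eqref{UU} is treated in \cite{Dolbeault,Lu,LW,AP}, and relaxation to equilibrium in \cite{LW,LL}.

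Kac \cite{Kac} proposed to derive the classical Boltzmann equation from a process of random binary collisions. For hard spheres, propagation of chaos was proved by Sznitman \cite{Sznitman}. Mischler and Mouhot \cite{MM} made it quantitative and uniform in time, and sharper Wasserstein estimates are due to Norris \cite{Norris} and Heydecker \cite{Heydecker}. For soft potentials see \cite{FM}. These results do not apply in the presence of exclusion, where the jump rates depend on the configuration at the scale of the interparticle distance.

Colangeli, Pezzotti and Pulvirenti \cite{CPP} added to Kac's process a grid of side $\delta$, with $N\delta^3=\alpha$, and allowed at most one particle per cell. They proved that the marginals converge in $L^1_{\rm loc}$ to the solution of the U-U hierarchy. Their theorem gives no rate, concerns finite times, and requires $B$ to be continuous and compactly supported. As they point out, the last condition excludes \eqref{born}; it also excludes hard spheres. We know of no later convergence result for this model. Carlen and Wennberg \cite{CW} studied a one-dimensional exclusion model without a grid, whose kinetic equation they derive assuming that a strengthened form of chaos propagates.

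Here we treat all measurable cross-sections of at most linear growth. Theorem \ref{main} bounds the $L^1$ error of the $k$-particle marginal by $CkN^{-1/3}$ plus the contribution of the initial data, and this exponent is optimal. Theorem \ref{mix} contains the convergence theorem of \cite{CPP} and extends it to these cross-sections. Theorem \ref{unif} gives, for hard spheres, convergence uniformly on $[0,\infty)$, without a rate. Finally, we construct initial states whose marginals all converge in $L^1$ and for which \eqref{UU} fails. That Kac's chaos may be insufficient under exclusion was observed in \cite{CW} for their model, where the cause is the distribution of gaps. In our example the cause is a resonance of oscillations at the scale of the grid.

In place of the series expansion of \cite{CPP} we use a coupling, which yields a covariance estimate strong enough to close the equation for the mean density. The ingredients have well-known ancestors. The coupling is the basic coupling of interacting particle systems \cite{Liggett}, and its estimate is a particle version of the weighted $L^1$ stability of \eqref{UU}, for which see \cite{LW}. The resampling argument goes back to Efron and Stein \cite{ES}, in the form used by Chatterjee \cite{Chatterjee}; Duerinckx \cite{Duerinckx} used resampling to bound mean-field correlations. The propagation of entropy through the semicontinuity of its production is taken from \cite{MM}. Finite time estimates are combined with relaxation, for the Landau equation, in \cite{FW}.

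\section{The model and the scaling limit}

Fix $\alpha>0$, let $N\ge\alpha$ and put $\delta=(\alpha/N)^{1/3}$. The cells are the cubes $\delta(n+[0,1)^3)$, $n\in\mathbb Z^3$, and $\Delta(v)$ is the cell containing $v$. A finite set $X\subset\R^3$ is \emph{admissible} if no cell contains two of its points. We set $\eta^X(v)=1$ if $\Delta(v)$ meets $X$, and $\eta^X(v)=0$ otherwise. For $z=v-v_*$ and $\omega\in S^2$ let
\[
v'=v-(z\cdot\omega)\omega,\qquad v_*'=v_*+(z\cdot\omega)\omega .
\]
For fixed $\omega$ this map is a linear isometric involution of $\R^6$. It preserves
\[
w=w(v,v_*):=\jb v^2+\jb{v_*}^2,\qquad\text{where }\jb v=(1+|v|^2)^{1/2}.
\]
Let $X'$ be $X$ with $v,v_*$ replaced by $v',v_*'$. The process $X_t$ has generator
\begin{equation}\label{gen}
\mathcal LF(X)=\frac1N\sum_{\{v,v_*\}\subset X}\int B(z,\omega)\,\chi^X(v,v_*,\omega)\,[F(X')-F(X)]\,d\omega .
\end{equation}
Here $\chi^X$ is the indicator that $v'$ and $v_*'$ lie in two different empty cells. The cells of $v$ and $v_*$ may be counted either as occupied or as empty. Both rules appear in \cite{CPP}, and our proofs cover both, since they use only the following properties.
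\begin{itemize}
\item[(R1)] $\chi^X(v,v_*,\omega)=\chi^{X'}(v',v_*',\omega)$ whenever one of the two jumps is allowed.
\item[(R2)] $\chi^X$ depends on $X$ only through $\eta^X(v')$ and $\eta^X(v_*')$.
\item[(R3)] $\chi^X=(1-\eta^X(v'))(1-\eta^X(v_*'))$ unless the collision is \emph{degenerate}, that is, unless $|z|\le\sqrt3\,\delta$ or one of $v',v_*'$ lies in $\Delta(v)\cup\Delta(v_*)$.
\end{itemize}

The system of interest has $N$ points. Its initial state is a symmetric probability density $W_0^N$ on $\R^{3N}$ supported on admissible configurations. We denote by $W_t^N$ the density at time $t$ and by $f_k^N(t)$ its $k$-particle marginal. In the proofs we also use \eqref{gen}, with the same factor $1/N$, for configurations with any number of points.

\section{The mean density and formal asymptotics}

For a measure or function $m$ on $\R^3$ we write $\|m\|_q=\int\jb v^q\,d|m|$. On any space, $\|\cdot\|_0$ is the total variation norm, that is, the $L^1$ norm for functions. Put
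\[
\mu^X=\frac1N\sum_{v\in X}\delta_v,\qquad M_q(X)=\|\mu^X\|_q,\qquad Pm(v)=\delta^{-3}m(\Delta(v)).
\]
Then $\eta^X=\alpha P\mu^X$. Let $\K$ be the set of finite positive measures with $\alpha Pm\le1$. It contains every $\mu^X$. On $\R^{3k}$, $P$ denotes the average over products of cells.

For a positive measure $m$ and a function $0\le n\le1$ define the collision measures
\begin{align*}
j[m,n]&=\tfrac12B\,(1-n(v'))(1-n(v_*'))\,m(dv)\,m(dv_*)\,d\omega,\\
j^X&=\tfrac12B\,\chi^X\,\one_{v\ne v_*}\,\mu^X(dv)\,\mu^X(dv_*)\,d\omega .
\end{align*}
With $[\phi]=\phi(v')+\phi(v_*')-\phi(v)-\phi(v_*)$, define $\mathcal Q(m,n)$ by $\int\phi\,d\mathcal Q(m,n)=\int[\phi]\,dj[m,n]$. Then $Q(f)=\mathcal Q(f,\alpha f)$, and the mean density $g_t=\E\mu^{X_t}$ satisfies
\begin{equation}\label{mean}
\frac d{dt}\int\phi\,dg_t=\E\int[\phi]\,dj^{X_t}.
\end{equation}
If degenerate collisions and correlations between cells are neglected, \eqref{mean} becomes
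\[
\partial_tg=Q_\delta(g):=\mathcal Q(g,\alpha Pg),
\]
which formally tends to \eqref{UU} as $\delta\to0$. We shall estimate the errors in both steps.

\section{The main result}

\subsection{Assumptions and statements}
Throughout, $B$ is measurable and
\begin{equation}\label{B}
0\le B(z,\omega)\le\Lambda(1+|z|),\qquad B(z,\omega)=B(-z,\omega)=B(z-2(z\cdot\omega)\omega,\omega).
\end{equation}
This covers hard spheres, the kernel \eqref{born} with $\widehat\Phi$ bounded, and the kernels of \cite{CPP}.

For $g\in\K$ let $\pi_g$ be the law of the admissible configuration whose cells are independent, a cell $\Delta$ having its point in $A\subset\Delta$ with probability $Ng(A)$. This is the analogue of a product state under exclusion. Set
\[
D(X,Y)=\sum_{v\in X\triangle Y}\jb v^2=N\|\mu^X-\mu^Y\|_2 .
\]
Given a probability density $f_0\le1/\alpha$, we measure the quality of the initial state and the regularity of $f_0$ by
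\[
\varepsilon_N=\inf\frac1N\,\E D(X_0,Y),\qquad \varpi(\delta)=\sup_{|h|\le\sqrt3\delta}\|f_0(\cdot+h)-f_0\|_2 .
\]
The infimum is over all couplings of $X_0\sim W_0^N$ and $Y\sim\pi_{f_0}$. We denote by $f_t$ the solution of \eqref{UU} with datum $f_0$ (Proposition \ref{cauchy}).

\begin{theorem}\label{main}
Assume \eqref{B}, and let $f_0\le1/\alpha$ be a probability density with $\|f_0\|_5<\infty$. For every $T$ there is $C$, depending only on $\alpha,\Lambda,T$ and $\|f_0\|_5$, such that for every initial state $W_0^N$ and every $k\le N$,
\begin{equation}\label{rate}
\sup_{t\le T}\big\|f_k^N(t)-f_t^{\otimes k}\big\|_{L^1(\R^{3k})}\le Ck\big(\varepsilon_N+\varpi(\delta)+N^{-1/3}\big).
\end{equation}
\end{theorem}

We always have $\varpi(\delta)\to0$, and $\varpi(\delta)\le CN^{-1/3}$ if $\jb v^2\nabla f_0$ is a finite measure. The quantity $\varepsilon_N$ is controlled by the relative entropy $H$ of the unlabelled configuration. Indeed, if $W^N$ has first marginal $f_1^N$, $g\in\K$ and $r\ge0$, there is a coupling of $X\sim W^N$ and $Y\sim\pi_g$ with
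\begin{equation}\label{marton}
\E\|\mu^X-\mu^Y\|_r\le\Big(2\big(\|f_1^N\|_{2r}+\|g\|_{2r}\big)\frac{H(W^N|\pi_g)}N\Big)^{1/2},
\end{equation}
see the Appendix. In Section \ref{data} we show that $\pi_{f_0}$ conditioned to have $N$ points satisfies $\varepsilon_N\le C(N^{-1}\log N)^{1/2}$. For this state and $\jb v^2\nabla f_0$ a finite measure, the right side of \eqref{rate} is $O(kN^{-1/3})$.

The next theorem concerns initial data described by their marginals, as in \cite{CPP}. Let $\mathcal A^k\subset\R^{3k}$ be the set of $k$-tuples of distinct velocities.

\begin{theorem}\label{mix}
Assume \eqref{B}. Let $\nu$ be a probability measure on the probability densities $f_0\le1/\alpha$, and put $f_k^\infty=\int f_0^{\otimes k}\,d\nu(f_0)$. Suppose that, for each $k$,
\begin{equation}\label{offdiag}
P\big|f_k^N(0)-f_k^\infty\big|\to0\quad\text{uniformly on compact subsets of }\mathcal A^k .
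\end{equation}
Suppose also that either $\sup_N\|f_1^N(0)\|_5<\infty$, or $B$ vanishes for large $|z|$. Then, for all $k$ and $T$,
\[
\sup_{t\le T}\Big\|f_k^N(t)-\int f_t^{\otimes k}\,d\nu(f_0)\Big\|_{L^1(\R^{3k})}\to0 .
\]
\end{theorem}

The hypotheses of \cite[Theorems 4.1 and 4.2]{CPP} imply these, the measure $\nu$ being provided by \cite[Proposition 6.1]{CPP}. Continuity of $B$ and of $f_k^\infty$, and pointwise bounds on $f_k^N(0)$, are no longer needed.

\begin{theorem}\label{unif}
Let $B=|z\cdot\omega|$. Let $f_0$ be as in Theorem \ref{main}, with $\alpha f_0$ not the indicator of a ball. If $H(W_0^N|\pi_{f_0})/N\to0$ and $\sup_N\|f_1^N(0)\|_4<\infty$, then for every $k$
\[
\sup_{t\ge0}\big\|f_k^N(t)-f_t^{\otimes k}\big\|_{L^1(\R^{3k})}\to0 .
\]
\end{theorem}

The last result shows the limits of these statements. A Fermi-Dirac density is a function $e^\psi/(1+\alpha e^\psi)$ with $\psi=c_1-c_2|v-u|^2$ and $c_2>0$.

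\begin{theorem}\label{sharp}
\emph{(a)} Let $B=|z\cdot\omega|$, let $f_0$ be a Fermi-Dirac probability density, and let $W_0^N$ be $\pi_{f_0}$ conditioned to have $N$ points. Then, for every $T>0$,
\[
\liminf_{N\to\infty}N^{1/3}\sup_{t\le T}\|f_1^N(t)-f_t\|_{L^1}>0 .
\]
\emph{(b)} Let $B$ satisfy \eqref{B} and be positive almost everywhere for small $|z|$. There are a smooth probability density $f_0\le1/\alpha$ and initial states with velocities in a fixed ball such that $f_k^N(0)\le C^k$ and $f_k^N(0)\to f_0^{\otimes k}$ in $L^1$ for all $k$, but $f_1^N(t)$ does not converge weakly to $f_t$ for any sufficiently small $t>0$.
\end{theorem}

\subsection{Strategy}
We compare $X_t$ with a reference process that starts from independent cells and has no collisions of very high energy. The coupling shows that changing one particle affects, on average, only a bounded number of others. It follows that the mean density of the reference process solves $\partial_tg=Q_\delta(g)$ up to an error $O(\delta)$ in a weighted total variation norm. A stability estimate for \eqref{UU} then gives Theorem \ref{main}.

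\section{Operator estimates}

\subsection{Collision integrals}
Put $\zeta(z)=1+1/\max(|z|,\delta)$. We take $\beta=1$ in general, and $\beta=2$ when $B\le\Lambda|z\cdot\omega|$. By symmetry, $v'$ may be replaced by $v_*'$ in the next lemma.

\begin{lemma}\label{geom}
\emph{(a)} Let $\varrho\ge0$. Suppose that either $m$ is a function with $0\le m\le1/\alpha$, or $m\in\K$ and $\varrho$ is constant on cells. Then
\begin{equation}\label{gain}
\int(1+|z|)\,w\,\varrho(v')\,m(dv)\,m(dv_*)\,d\omega\le C(1+\|m\|_3)\|\varrho\|_2 .
\end{equation}
\emph{(b)} For every cell $\Delta$,
\begin{equation}\label{hit}
\int B\,\one_\Delta(v')\,d\omega\le C\delta^\beta\zeta(z).
\end{equation}
\emph{(c)} For $m\in\K$ and $v,p\in\R^3$,
\begin{equation}\label{zeta}
\int\zeta(z)\,w\,m(dv_*)\le C\jb v^2(1+\|m\|_2),\qquad\int\zeta(2u-p)\,m(du)\le C(1+\|m\|_0).
\end{equation}
\emph{(d)} For $q\ge2$,
\begin{equation}\label{povzner}
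(1+|z|)\,[\jb\cdot^q]\le C_q\big(\jb v^q\jb{v_*}^2+\jb v^2\jb{v_*}^q\big).
\end{equation}
\end{lemma}

\begin{proof}
Part (a) is proved in the Appendix.

(b) The condition $v'\in\Delta$ confines $|z\cdot\omega|=|v'-v|$ to an interval of length $\sqrt3\delta$. This has $\omega$-measure at most $C\min(1,\delta/|z|)$, which settles the case $\beta=1$. The image of $|z\cdot\omega|\,d\omega$ under $\omega\mapsto v'$ is uniform on the sphere with diameter $[v,v_*]$ and has mass $2\pi|z|$. A cell receives at most the fraction $C\min(1,\delta^2/|z|^2)$ of it, which settles the case $\beta=2$.

(c) Since $m$ gives each cell mass at most $\delta^3/\alpha$, the integral of $\zeta(v-\cdot)$ over the unit ball about $v$ is bounded. On that ball $w\le C\jb v^2$, and outside it $\zeta\le2$. The second bound is proved in the same way.

(d) Let $a\ge b$ be the two numbers $\jb v,\jb{v_*}$. Then $[\jb\cdot^q]\le(a^2+b^2)^{q/2}-a^q\le C_qa^{q-2}b^2$, and $1+|z|\le3a$.
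\end{proof}

We record two consequences. If $\tilde m$ and $\varrho=|n-\tilde n|$ are as in (a), then
\begin{equation}\label{lip}
\|j[m,n]-j[\tilde m,\tilde n]\|_0\le C\big(\|m-\tilde m\|_1+\|n-\tilde n\|_2\big),
\end{equation}
where $C$ depends on $\|m\|_3$ and $\|\tilde m\|_3$. Moreover, for $q\ge3$,
\begin{equation}\label{tail}
\int_{w>R^2}(1+|z|)\,w\,m(dv)\,m(dv_*)\le C_qR^{3-q}\|m\|_0\|m\|_q .
\end{equation}
We write $B^R=B\one_{w\le R^2}$ and $\BR=\{\jb v\le R\}$. The objects $Q^R$, $Q_\delta^R$, $j_R$ are defined with $B^R$ in place of $B$.

\subsection{Stability for the U-U equation}

\begin{lemma}\label{stab}
Let $g_t\ge0$ and $0\le f_t\le1/\alpha$ be functions with $\|g_t\|_3,\|f_t\|_3\le K$, and let $0\le n_t\le1$. If $\partial_t(g-f)=\mathcal Q(g,n)-Q(f)+e$, with $\|e_t\|_2$ integrable in time, then for almost every $t$
\[
\frac d{dt}\|g-f\|_2\le C_K\big(\|g-f\|_2+\|n-\alpha f\|_2\big)+\|e\|_2 .
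\]
\end{lemma}

\begin{proof}
The derivative equals $\int\phi\,\partial_t(g-f)$, where $\phi=\jb v^2\operatorname{sgn}(g-f)$. By symmetry in $v,v_*$,
\[
\int\phi\,\big(\mathcal Q(g,n)-\mathcal Q(f,n)\big)=\frac12\int B(1-n')(1-n_*')(g-f)(g_*+f_*)\,[\phi]\,dv\,dv_*\,d\omega .
\]
Conservation of $w$ gives $(g-f)(v)[\phi]\le2|g-f|(v)\jb{v_*}^2$, so this term is at most $C_K\|g-f\|_1$. Since $|[\phi]|\le2w$, \eqref{gain} bounds the contribution of $\mathcal Q(f,n)-\mathcal Q(f,\alpha f)$ by $C_K\|n-\alpha f\|_2$.
\end{proof}

\begin{prop}\label{cauchy}
Let $0\le f_0\le1/\alpha$ and $\|f_0\|_5<\infty$. Then \eqref{UU} has a unique solution with $0\le f_t\le1/\alpha$ and $\|f_t\|_3$ locally bounded. It conserves mass, momentum and energy. Let $f^R$ solve $\partial_tf^R=Q^R(f^R)$ with datum $f_0^R=f_0\one_{\BR}$. Then, for $t\le T$,
\begin{equation}\label{reg}
\|f_t\|_5\le C,\qquad\|f_t-f_t^R\|_2\le CR^{-2},\qquad\|Pf_t-f_t\|_2\le C\varpi(\delta).
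\end{equation}
\end{prop}

\begin{proof}
The truncated equation has the form $\partial_tf=(1-\alpha f)G[f]-fL[f]$. On the set $0\le f\le1/\alpha$, the maps $G$ and $L$ are nonnegative, bounded and Lipschitz in $L^\infty$. Freezing them gives a linear equation that preserves this set, so iteration produces a global solution $f^R$, supported in $\BR$. It satisfies the conservation laws, and $\|f_t^R\|_5\le C$ by \eqref{povzner}.

By \eqref{tail}, $\|Q(f^R)-Q^R(f^R)\|_2\le CR^{-2}$. Lemma \ref{stab} and Gronwall's lemma show that $f^R$ is Cauchy in $\|\cdot\|_2$, with the stated rate. The limit solves \eqref{UU} by \eqref{lip}, and Lemma \ref{stab} gives uniqueness.

Finally, $f_t(\cdot+h)$ is the solution with datum $f_0(\cdot+h)$. Hence $\|f_t(\cdot+h)-f_t\|_2\le C\varpi(\delta)$ for $|h|\le\sqrt3\delta$. Averaging in $h$ gives the last bound.
\end{proof}

\section{Uniform estimates for the particle system}\label{particles}

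Fix $T$, $K\ge1$ and $q\ge5$, and let $1\le R\le N^{1/6}$. In this section $t\le T$, and constants depend on $\alpha,\Lambda,T,K,q$ but not on $N$ or $R$.

The \emph{truncated process} has kernel $B^R$ and lives on admissible subsets of $\BR$. These have at most $CN^{3/2}$ points. Its moments and rates are therefore bounded by powers of $N$, and events of probability $O(e^{-\sqrt N})$ contribute $O(1/N)$ to the expectations below.

The \emph{reference process} is the truncated process $Y_t$ with $Y_0\sim\pi_{g_0}$, where $g_0\in\K$ is supported in $\BR$ and $\|g_0\|_q\le K$. We put $g_t=\E\mu^{Y_t}\in\K$. Deterministic initial configurations are included, as the case $g_0=\mu^{Y_0}$.

\subsection{Moments}

\begin{lemma}\label{mom}
\emph{(a)} There is $K'$ such that the truncated process, started from a configuration with $M_3\le K$, satisfies
\[
\Pp\Big(\sup_{t\le T}M_3(Y_t)>K'\Big)\le e^{-\sqrt N},\qquad\E M_q(Y_t)\le CM_q(Y_0).
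\]
\emph{(b)} There is $K_1$ such that the reference process satisfies
\[
\Pp\Big(\sup_{t\le T}M_3(Y_t)>K_1-1\Big)\le2e^{-\sqrt N},\qquad\E\big[(1+M_0(Y_t))M_q(Y_t)\big]\le C .
\]
\end{lemma}

\begin{proof}
(a) The quantity $M_2\le K$ is conserved. By \eqref{povzner}, the upward jumps of $M_q$, weighted by their rates, add up to at most $CM_q$. This gives the second bound, and the same estimate holds for $M_3$.

An upward jump of $M_3$ is at most $R^3/N\le N^{-1/2}$. Since $e^x-1\le2x_+$ for $x\le1$, we obtain $\mathcal Le^{\lambda M_3}\le c\lambda M_3e^{\lambda M_3}$ for $0\le\lambda\le\sqrt N$. Thus $\exp(\sqrt Ne^{-ct}M_3(Y_t))$ is a supermartingale. The maximal inequality gives the first bound, with $K'=e^{cT}(K+1)$.

(b) By independence of the cells,
\[
\E e^{\sqrt NM_3(Y_0)}\le\exp\Big(N\int\big(e^{\jb v^3/\sqrt N}-1\big)\,dg_0\Big)\le e^{2K\sqrt N}.
\]
So $M_3(Y_0)\le2K+1$ outside an event of probability at most $e^{-\sqrt N}$. Apply (a) conditionally on $Y_0$.
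\end{proof}

\subsection{Coupling}
Two processes $X_t,Y_t$ are coupled as follows. A pair contained in $X\cap Y$ attempts the same collision, at the same time, in both systems. Each system accepts or rejects it by its own rule, the truncation being treated as a rejection. All other pairs collide independently.

\begin{lemma}\label{coup}
Let $X_0,Y_0$ be deterministic with $M_3(Y_0)\le K$, let $Y_t$ be truncated, and put $D_t=D(X_t,Y_t)$. If $X_t$ is also truncated, then $\E D_t\le CD_0$. If $X_t$ has kernel $B$, then
\[
\E D_t\le C\big(D_0+NR^{3-q}M_q(Y_0)+1\big).
\]
\end{lemma}

\begin{proof}
Let $Z=X\cap Y$. Then $D=N(M_2(X)+M_2(Y)-2M_2(Z))$, and the first two terms are conserved. So $D$ can increase only if $M_2(Z)$ decreases. This does not happen when the pair contains no point of $Z$, nor when a pair in $Z$ is treated alike by the two systems. Three cases remain.

First, a point $v\in X\triangle Y$ may collide with $v_*\in Z$. Then $D$ grows by at most $2\jb{v_*}^2$. The contribution to $\mathcal LD$ is at most
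\[
\frac CN\sum_{v\in X\triangle Y}\sum_{v_*\in Z}(1+|z|)\jb{v_*}^2\le CM_3(Y)D .
\]

Second, a pair in $Z$ may be blocked in only one system. Then $D$ grows by at most $2w$. By (R2), $\eta^X\ne\eta^Y$ at $v'$ or at $v_*'$. We apply \eqref{gain} with $m=\mu^Z$ and $\varrho=|\eta^X-\eta^Y|$, for which $\|\varrho\|_2\le C\delta^3D$. The contribution is at most $C(1+M_3(Y))D$.

Third, if $X$ is not truncated, a pair in $Z$ may have $w>R^2$. By \eqref{tail} the contribution is at most $CNR^{3-q}M_0(Y)M_q(Y)$.

Let $\tau$ be the first time at which $M_3(Y_t)>K'$. Gronwall's lemma and Lemma \ref{mom}(a) give the asserted bounds for $\E D_{t\wedge\tau}$. Conservation gives $D_t\le D_0+2NK$ at all times, so the event $\tau\le T$ adds at most $D_0+C$. When both processes are truncated, this is at most $CD_0$ if $X_0\ne Y_0$, since then $D_0\ge1$. If $X_0=Y_0$, they coincide forever.
\end{proof}

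Conditioning on the initial configurations, we obtain for the $N$-particle process and the reference process
\begin{equation}\label{XY}
\frac1N\E D(X_t,Y_t)\le C\Big(\frac1N\E D(X_0,Y_0)+R^{3-q}+\frac1N\Big).
\end{equation}

\subsection{Covariance estimate}
For a function $F$ of two configurations put
\[
\Box F(X,Y;\bar X,\bar Y)=F(X,\bar X)-F(Y,\bar X)-F(X,\bar Y)+F(Y,\bar Y).
\]

\begin{lemma}\label{cov}
Let $F$ be a measurable function of two admissible subsets of $\BR$, with $|F|\le CN^{10}$. Suppose that
\[
|\Box F(X,Y;\bar X,\bar Y)|\le\kappa\,D(X,Y)\,D(\bar X,\bar Y)
\]
whenever the four configurations have $M_2\le K_1$. If $\tilde Y$ is an independent copy of the reference process $Y$, then
\[
\big|\E F(Y_t,Y_t)-\E F(Y_t,\tilde Y_t)\big|\le C(N\kappa+N^{-1}).
\]
\end{lemma}

\begin{proof}
Let $u_s(X,\bar X)$ be the expectation of $F$ after two independent truncated processes, started at $X$ and $\bar X$, have run for time $t-s$. Using two independent couplings and Lemma \ref{coup}, we find
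\begin{equation}\label{boxu}
|\Box u_s(X,Y;\bar X,\bar Y)|\le C\kappa\,D(X,Y)\,D(\bar X,\bar Y)
\end{equation}
whenever the four configurations have $M_3\le K_1$.

The backward equation for $u_s$ gives
\[
\frac d{ds}\E u_s(Y_s,Y_s)=\E\,\frac1N\sum_{\{v,v_*\}\subset Y_s}\int B^R\chi^{Y_s}\,\Box u_s(Y_s',Y_s;Y_s',Y_s)\,d\omega .
\]
Here $D(Y_s',Y_s)\le2w$ and $M_3(Y_s')\le M_3(Y_s)+1$. By \eqref{boxu} and Lemma \ref{mom}(b), the right side is bounded by $C\kappa N\,\E[M_0M_5]+C/N$. Hence $\E F(Y_t,Y_t)=\E u_0(Y_0,Y_0)+O(N\kappa+N^{-1})$.

It remains to compare $\E u_0(Y_0,Y_0)$ with $\E u_0(Y_0,\tilde Y_0)=\E F(Y_t,\tilde Y_t)$. Enumerate the cells $\Delta_i$ that meet $\BR$. Let $Z^i$ agree with $Y_0$ in the first $i$ cells and with $\tilde Y_0$ in the others. Let $Y^i$ be $Y_0$ with the content of $\Delta_i$ taken from $\tilde Y_0$. Exchanging the contents of $\Delta_i$ in $Y_0$ and $\tilde Y_0$ preserves their joint law. It interchanges $Y_0$ with $Y^i$, and $Z^i$ with $Z^{i-1}$. Therefore
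\[
\E\big[u_0(Y_0,Z^i)-u_0(Y_0,Z^{i-1})\big]=\tfrac12\E\,\Box u_0(Y_0,Y^i;Z^i,Z^{i-1}).
\]
All four configurations have law $\pi_{g_0}$, and $D(Y_0,Y^i)=D(Z^i,Z^{i-1})$ has mean square at most $4N\int_{\Delta_i}\jb v^4dg_0$. Apply \eqref{boxu} and sum over $i$.
\end{proof}

\subsection{Factorization and closure}
For a positive measure $m$ put $\hat m=m/\max(1,\|m\|_0)$. Then $\|\hat m_1-\hat m_2\|_0\le2\|m_1-m_2\|_0$.

\begin{prop}\label{closure}
The reference process satisfies, for every $k$,
\begin{equation}\label{chaos}
\big\|\E(\hat\mu^{Y_t})^{\otimes k}-\hat g_t^{\otimes k}\big\|_0\le Ck\big(N^{-1/2}+k/N\big).
\end{equation}
For every measurable $\Theta(v,v_*,\omega)$ with $|\Theta|\le w$,
\begin{equation}\label{flux}
\Big|\E\int\Theta\,dj_R^{Y_t}-\int\Theta\,dj_R[g_t,\alpha Pg_t]\Big|\le C\delta^\beta .
\end{equation}
Consequently,
\begin{equation}\label{celleq}
\|\partial_tg_t-Q_\delta^R(g_t)\|_2\le C\delta^\beta,\qquad\|\partial_tg_t-Q_\delta(g_t)\|_2\le C(\delta^\beta+R^{3-q}).
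\end{equation}
\end{prop}

\begin{proof}
For $|\varphi|\le1$ and $2\le i\le k$, the function $F(X,\bar X)=\int\varphi\,d\hat\mu^X\otimes(\hat\mu^{\bar X})^{\otimes(i-1)}$ satisfies the hypothesis of Lemma \ref{cov} with $\kappa=4i/N^2$. Splitting off one factor at a time gives $\|\E(\hat\mu^{Y_t})^{\otimes k}-(\E\hat\mu^{Y_t})^{\otimes k}\|_0\le Ck^2/N$. Also $\|\E\hat\mu^{Y_t}-\hat g_t\|_0\le\E|M_0(Y_0)-\|g_0\|_0|\le(K/N)^{1/2}$. This proves \eqref{chaos}.

We turn to \eqref{flux}. By \eqref{hit} and the definition of $\zeta$, the degenerate collisions of a given pair have $B\,d\omega$-measure at most $C\delta^\beta\zeta(z)$. This bound includes the case $v=v_*$. By (R3), \eqref{zeta} and Lemma \ref{mom}, we may replace $j_R^{Y_t}$ by $j_R[\mu^{Y_t},\eta^{Y_t}]$ at a cost $C\delta^\beta$. Put
\[
H^X(v,v_*)=\frac12\int B^R\,\Theta\,(1-\eta^X(v'))(1-\eta^X(v_*'))\,d\omega .
\]
We factorize $\E\iint H^{Y_t}d\mu^{Y_t}d\mu^{Y_t}$ by three applications of Lemma \ref{cov}.

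First take $F(X,\bar X)=\iint H^{\bar X}d\mu^Xd\mu^X$. By \eqref{hit},
\[
|H^{\bar X}-H^{\bar Y}|\le C\delta^\beta\zeta(z)\,w\,D(\bar X,\bar Y).
\]
By \eqref{zeta}, the integral of $\zeta w$ against $|\mu^X\otimes\mu^X-\mu^Y\otimes\mu^Y|$ is at most $CD(X,Y)/N$ when $M_2\le K_1$. So $\kappa=C\delta^\beta/N$, and we may replace $H^{Y_t}$ by $\bar H=\E H^{Y_t}$ at a cost $C\delta^\beta$.

Next take $F(X,\bar X)=\iint\bar H\,d\mu^Xd\mu^{\bar X}$. Since $|\bar H|\le CR\jb v^2\jb{v_*}^2$, we have $\kappa=CR/N^2$. We may replace $\mu^{Y_t}\otimes\mu^{Y_t}$ by $g_t\otimes g_t$ at a cost $CR/N\le C\delta^2$.

Finally take
\[
F(X,\bar X)=\frac12\int B^R\,\Theta\,(1-\eta^X(v'))(1-\eta^{\bar X}(v_*'))\,g_t(dv)\,g_t(dv_*)\,d\omega .
\]
Let $\Delta_1,\Delta_2$ be cells with centers $u_1,u_2$, and put $p=u_1+u_2$. If $v'\in\Delta_1$ and $v_*'\in\Delta_2$, then $w\le C\jb{u_1}^2\jb{u_2}^2$ and $|v+v_*-p|\le\sqrt3\delta$. In particular $\zeta(z)\le C\zeta(2v-p)$, and for given $v$ the velocity $v_*$ is confined to a set of $g_t$-measure at most $C/N$. By \eqref{hit} and \eqref{zeta},
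\[
\int B\,w\,\one_{\Delta_1}(v')\one_{\Delta_2}(v_*')\,g_t(dv)\,g_t(dv_*)\,d\omega\le C\frac{\delta^\beta}N\jb{u_1}^2\jb{u_2}^2 .
\]
Summing over the cells where $\eta^X\ne\eta^Y$ and those where $\eta^{\bar X}\ne\eta^{\bar Y}$ gives $\kappa=C\delta^\beta/N$. Since $\E\eta^{Y_t}=\alpha Pg_t$, \eqref{flux} follows.

For \eqref{celleq}, use \eqref{mean}, take $\Theta=[\phi]/2$ with $|\phi|\le\jb v^2$, and apply \eqref{tail}.
\end{proof}

\section{Convergence}

Sampling $k$ particles with and without replacement gives laws at distance at most $k^2/N$. Hence, for any coupling,
\begin{equation}\label{sample}
\big\|f_k^N(t)-\E(\hat\mu^{Y_t})^{\otimes k}\big\|_0\le\frac{k^2}N+\frac{2k}N\,\E|X_t\triangle Y_t| .
\end{equation}

\subsection{Proof of Theorem \ref{main}}
We may assume $k\le N^{1/3}$, since the left side of \eqref{rate} is at most $2$. Take $q=5$, $R=N^{1/6}$ and $g_0=f_0\one_{\BR}$. If $Y\sim\pi_{f_0}$, then $Y_0=Y\cap\BR$ has law $\pi_{g_0}$, and $\E D(Y,Y_0)\le NR^{-3}\|f_0\|_5$. By \eqref{XY}, \eqref{chaos} and \eqref{sample},
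\[
\|f_k^N(t)-g_t^{\otimes k}\|_0\le Ck(\varepsilon_N+N^{-1/3}).
\]
For fixed $\omega$ the collisions preserve Lebesgue measure, so $g_t$ is a function. By \eqref{celleq} we can apply Lemma \ref{stab} with $n=\alpha Pg$ and $\|e\|_2\le C\delta$. By \eqref{reg}, $\|n-\alpha f\|_2\le C\|g-f\|_2+C\varpi(\delta)$. Gronwall's lemma gives
\begin{equation}\label{gf}
\|g_t-f_t\|_2\le C(\delta+\varpi(\delta)).
\end{equation}
Since $\|g_t^{\otimes k}-f_t^{\otimes k}\|_0\le k\|g_t-f_t\|_0$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{mix}}
Fix $R$ and let $Y_t$ be the truncated process started from $X_0\cap\BR$. In Steps 1 and 2 we prove that, uniformly in $t\le T$,
\begin{equation}\label{fixedR}
\Big\|\E(\hat\mu^{Y_t})^{\otimes k}-\int(f_t^R)^{\otimes k}\,d\nu\Big\|_0\to0 .
\end{equation}

\emph{Step 1. Reduction to polynomials.}
Let $\K_R$ be the set of measures in $\K$ supported in $\BR$. As in \eqref{lip}, $Q_\delta^R$ is bounded and Lipschitz on $\K_R$ in the norm $\|\cdot\|_0$, with a constant $C_R$ independent of $N$. Its loss rate is at most $C_R$. By \eqref{gain}, its gain in a cell $\Delta$ is at most $C_R(N^{-1}-m(\Delta))$. So, for a large integer $l$, the map $\mathcal E=I+(t/l)Q_\delta^R$ preserves $\K_R$ and the mass. The usual estimate for Euler's scheme shows that a curve in $\K_R$ with $\partial_sg=Q_\delta^R(g)+e$ satisfies
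\[
\|g_t-\mathcal E^lg_0\|_0\le C_R\Big(\frac1l+\int_0^T\|e_s\|_0\,ds\Big).
\]
We apply this first to $\E[\mu^{Y_t}|X_0]$. Conditionally on $X_0$, $Y$ is a reference process with $q=5$ and $K=R^5$, so $\|e_s\|_0\le C_R\delta$ by \eqref{celleq}. We apply it next to $f^R$. Here $\|e_s\|_0\le C_R\|Pf_s^R-f_s^R\|_0$, which is bounded and tends to zero. By \eqref{chaos} and dominated convergence, \eqref{fixedR} follows if, for each fixed $l$,
\begin{equation}\label{poly}
\Big\|\E(\mathcal E^l\mu^{Y_0})^{\otimes k}-\int(\mathcal E^lf_0^R)^{\otimes k}\,d\nu\Big\|_0\to0 .
\end{equation}

\emph{Step 2. Term by term convergence.}
Call a sequence of signed measures $\Gamma^N$ on $\BR^n$ \emph{null} if $P|\Gamma^N|$ is uniformly bounded and tends to zero uniformly on compact subsets of $\mathcal A^n$. A null sequence tends to zero in total variation.

The sequence $\E(\mu^{Y_0})^{\otimes n}-\int(f_0^R)^{\otimes n}d\nu$ is null for every $n$. Indeed, both terms have cell averages at most $\alpha^{-n}$. On products of distinct cells, the first is the restriction to $\BR^n$ of $\frac{N!}{(N-n)!N^n}f_n^N(0)$, so \eqref{offdiag} applies.

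Expanding the exclusion factors, we write $Q_\delta^R(m)$ as a linear combination of terms $\mathcal C(m^{\otimes r})$, $2\le r\le4$. One of them is given by
\[
\int\phi\,d\,\mathcal C\Gamma=N^2\int B^R\phi(v')\one_{\Delta(v')}(y)\one_{\Delta(v_*')}(y_*)\,\Gamma(dv\,dv_*\,dy\,dy_*)\,d\omega .
\]
The others arise by replacing $\phi(v')$ with $\phi(v)$, or by deleting one or both of $y,y_*$, each with its indicator and a factor $N$. The difference in \eqref{poly} is a finite linear combination, with bounded coefficients, of compositions of such operators applied to the null sequences above. It is therefore enough to show that each $\mathcal C$, acting on $r$ of the variables, preserves nullity.

Let $V$ denote the remaining variables, and let $\Gamma^*$ be the supremum of $P|\Gamma|$ over the ball of radius $C\delta$ about a point. We claim that
\begin{equation}\label{maximal}
P|\mathcal C\Gamma|(V,u)\le C_R\int_{|u_*|\le R+2}\int\Gamma^*(V,\mathbf u)\,d\omega\,du_* ,
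\end{equation}
where $\mathbf u$ lists $r$ different members of $u,u_*,u',u_*'$. For the displayed operator, fix $\omega$, restrict $v'$ to $\Delta(u)$, and split the integral according to the cell of $v_*'$. If $u_*$ is any point of that cell, then $(v,v_*,y,y_*)$ is within $C\delta$ of $(u',u_*',u,u_*)$, because the collision is an isometric involution. Bound each piece by $\Gamma^*$ and average over $u_*$. The powers of $\delta$ and $N$ combine to $\alpha^{r-2}$, which proves \eqref{maximal}. For the terms with $\phi(v)$, split according to the cell of $v_*$.

Write $u_*=u+s\omega+y$ with $y\perp\omega$, so that $u'=u+s\omega$ and $u_*'=u+y$. Suppose the entries of $(V,u)$ are more than $\rho$ apart. Then the set of $(u_*,\omega)$ in \eqref{maximal} for which two entries of $(V,\mathbf u)$ are within distance $\rho$ has measure at most $C_{R,n}\rho$, for $\rho\le1$. On this set $\Gamma^*$ is bounded, and off it $\Gamma^*$ tends to zero uniformly. Letting $N\to\infty$ and then $\rho\to0$ shows that $\mathcal C\Gamma^N$ is null. This proves \eqref{poly}, and hence \eqref{fixedR}.

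\emph{Step 3. Removal of the truncation.}
Suppose first that the fifth moments are bounded. On the event $M_5(X_0)\le K$, \eqref{XY} applies conditionally on $X_0$. The complementary event has probability at most $C/K$. So
\[
\limsup_N\frac1N\sup_{t\le T}\E|X_t\triangle Y_t|\le C_KR^{-2}+C/K .
\]
By Fatou's lemma, $\|f_0\|_5<\infty$ for $\nu$-almost every $f_0$. Hence \eqref{reg} gives $\int\sup_{t\le T}\|f_t-f_t^R\|_0\,d\nu\to0$ as $R\to\infty$. We conclude from \eqref{sample} and \eqref{fixedR}, letting $R\to\infty$ and then $K\to\infty$.

Suppose now that $B$ vanishes for $|z|>M$. A measure in $\K$ gives bounded mass to every ball of radius $M$. So each particle has a bounded collision rate, and the proof of \eqref{gain} reduces to $\int B\varrho(v')\,dm\,dm\,d\omega\le C\|\varrho\|_0$. The proofs of Lemmas \ref{stab} and \ref{coup} then work with the weight $1$ in place of $\jb v^2$, and involve no moments. The truncation error is at most $C$ times the mass of $\{\jb v>R/2\}$.

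A collision moves each velocity by at most $M$. Testing with a cutoff of Lipschitz constant $C/R$ shows that the mean of this mass, at times $t\le T$, is at most $C/R$ plus the initial mass of $\{\jb v>R/4\}$. The same holds for $f^R$. Thus $f^R$ converges in $L^1$ to the unique solution of \eqref{UU} with $0\le f\le1/\alpha$. Since $f_1^N(0)\to f_1^\infty$ in $L^1$, both truncation errors vanish as $R\to\infty$, and we conclude as before. \qed

\subsection{Proof of Theorem \ref{unif}}
For a function $j(v,v_*,\omega)\ge0$ let $j'=j(v',v_*',\omega)$, and define
\[
S(f)=-\int\Big[f\log f+\frac1\alpha(1-\alpha f)\log(1-\alpha f)\Big],\qquad\mathcal D(j)=\frac12\int(j-j')\log\frac j{j'} .
\]
We use three known facts about hard spheres, for data $0\le f_0\le1/\alpha$ of finite mass and energy. They are stated in the references for $\alpha=1$ and apply to $\alpha f$. First, unless $\alpha f_0$ is the indicator of a ball, there is a Fermi-Dirac density $f_\infty=e^\psi/(1+\alpha e^\psi)$ with the same mass, momentum and energy as $f_0$ \cite{Lu}. Second, the conservative solution satisfies the entropy identity \cite{Lu}
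\begin{equation}\label{Hthm}
S(f_T)=S(f_0)+\int_0^T\mathcal D(j[f_t,\alpha f_t])\,dt .
\end{equation}
Third, $\|f_t-f_\infty\|_2\to0$ as $t\to\infty$ \cite[Theorem 1.1]{LL}.

Put $S_N(W)=-\frac1N\int W\log W-\frac1N\log(N!/N^N)$. On $N$-point configurations, the density of $\pi_g$ is $\prod_iNg(v_i)$ times the product of $1-Ng(\Delta)$ over the empty cells. Hence
\begin{equation}\label{ent}
\frac1NH(W^N|\pi_g)=-S_N(W^N)-\int f_1^N\log g-\frac1\alpha\int(1-\alpha Pf_1^N)\log(1-\alpha Pg).
\end{equation}
By \eqref{marton}, $\|f_1^N(0)-f_0\|_2\le\varepsilon_N\to0$. Taking $g=f_0$ in \eqref{ent} and using Fatou's lemma, we get $\liminf S_N(W_0^N)\ge S(f_0)$.

By (R1) the process is reversible with respect to Lebesgue measure, and its generator is bounded on sets of bounded energy. So it satisfies the usual $H$-theorem. In each term of the entropy production, integrate out the $N-2$ velocities that do not collide. As $(x-y)\log(x/y)$ is convex and homogeneous of degree one, Jensen's inequality gives
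\[
S_N(W_T^N)\ge S_N(W_0^N)+\int_0^T\mathcal D(\E j^{X_t})\,dt .
\]
Let $Y$ be the reference process used for Theorem \ref{main}. On each set $\{w\le L^2\}$, (R2) and \eqref{gain} bound the total variation of $j^{X_t}-j^{Y_t}$ by $C_L|X_t\triangle Y_t|/N$. By \eqref{XY}, \eqref{flux}, \eqref{lip} and \eqref{gf}, it follows that $\E j^{X_t}\to j[f_t,\alpha f_t]$ in $L^1_{\rm loc}$. Fatou's lemma and \eqref{Hthm} now give
\[
\liminf_NS_N(W_T^N)\ge S(f_T).
\]

Take $g^N=e^\psi/(1+\alpha Pe^\psi)\in\K$ in \eqref{ent}. The result is
\[
\frac1NH(W_t^N|\pi_{g^N})=-S_N(W_t^N)-\int f_1^N(t)\psi+\frac1\alpha\int\log(1+\alpha Pe^\psi).
\]
The last two terms do not depend on $t$, and their sum tends to $S(f_\infty)$. Since $S_N(W_t^N)$ is nondecreasing,
\[
\limsup_N\sup_{t\ge T}\frac1NH(W_t^N|\pi_{g^N})\le S(f_\infty)-S(f_T).
\]
Apply \eqref{marton} with $r=0$, then \eqref{sample}, and then \eqref{chaos} at time zero for $g^N\one_{\BR}$, $R=N^{1/6}$. Since $g^N\to f_\infty$ in $L^1$, we obtain
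\[
\limsup_N\sup_{t\ge T}\|f_k^N(t)-f_\infty^{\otimes k}\|_0\le Ck\,\big(S(f_\infty)-S(f_T)\big)^{1/2},
\]
with $C$ independent of $T$. The integrand of $S(f)$ is the sum of a nonnegative function and $f\log\alpha$. Fatou's lemma therefore gives $\liminf_{T\to\infty}S(f_T)\ge S(f_\infty)$. So the right side tends to zero as $T\to\infty$, and so does $\sup_{t\ge T}\|f_t-f_\infty\|_0$. Theorem \ref{main} covers $[0,T]$, and the proof is complete. \qed

\section{Initial data}\label{data}

\subsection{Conditioned states}
For a probability density $g\in\K$, let $W_g^N$ be $\pi_g$ conditioned to have $N$ points, labelled at random.

\begin{lemma}\label{cond}
We have $H(W_g^N|\pi_g)\le\frac12\log N+C$, and the first marginal of $W_g^N$ is at most $2g$. If $g\le1/(2\alpha)$, its $k$-particle marginal is at most $(2e)^kg^{\otimes k}$.
\end{lemma}

\begin{proof}
Under $\pi_g$, the number $n$ of points is a sum of independent Bernoulli variables, with mean $N$ and variance at most $N$. By Darroch's theorem \cite{Darroch}, an integer mean of a finite sum of this kind is a mode. For an infinite sum, replace the tail by one Bernoulli variable with the same mean and pass to the limit. Chebyshev's inequality now gives $\Pp(n=N)\ge cN^{-1/2}$, which is the entropy bound.

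Consider $k$ different cells with occupation probabilities at most $1/2$, and let $n'$ count the points outside them. Then
\[
2^{-k}\Pp(n'=N-k)\le\Pp(n=N-k)\le\Pp(n=N).
\]
So conditioning multiplies the joint intensity on these cells by at most $2^k$. For a single cell with occupation probability $p>1/2$, the factor is at most $1/p<2$. Finally, $N^k(N-k)!/N!\le e^k$.
\end{proof}

By \eqref{marton}, the state $W_{f_0}^N$ has $\varepsilon_N\le C(N^{-1}\log N)^{1/2}$. It also satisfies the hypotheses on $W_0^N$ in Theorem \ref{unif}.

\begin{rem}
The first example in \cite[Section 8]{CPP} is $f_{in}^{\otimes N}$ conditioned to be admissible, where $\sup f_{in}<1/\alpha$. It equals $W_g^N$ for $g=\lambda_Nf_{in}/(1+\alpha\lambda_NPf_{in})$, with $\lambda_N$ fixed by $\int g=1$. If $\|f_{in}\|_5<\infty$, then $g$ converges in $\|\cdot\|_2$ to the probability density $f_0=\lambda f_{in}/(1+\alpha\lambda f_{in})$, and so $\varepsilon_N\to0$. These states are thus asymptotically factorized, although the arXiv version of \cite{CPP} describes them as remaining correlated.
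\end{rem}

\subsection{Proof of Theorem \ref{sharp}(a)}
Write $f=f_0=f_t$. Use the reference process of Theorem \ref{main}, now with $q=6$ and $\beta=2$. By Lemma \ref{cond}, \eqref{marton}, \eqref{XY} and \eqref{celleq}, uniformly in $t\le T$,
\[
\|f_1^N(t)-g_t\|_2=o(\delta),\qquad\|\partial_tg_t-Q_\delta(g_t)\|_2=o(\delta).
\]
Suppose the claim fails. Then $\sup_t\|g_t-f\|_0=o(\delta)$ along a subsequence, and interpolation with \eqref{gf} gives $\sup_t\|g_t-f\|_1=o(\delta)$. Since $f$ has Gaussian decay, $\int Bf'f_*'\,dv_*\,d\omega$ is bounded, so \eqref{lip} holds for $\tilde m=f$ with $\|n-\tilde n\|_0$ in place of $\|n-\tilde n\|_2$. Thus $\|Q_\delta(g_t)-Q_\delta(f)\|_0=o(\delta)$. Integrating over $[0,T]$ gives $\|Q_\delta(f)\|_0=o(\delta)$.

On the other hand, put
\[
G=\int Bf'f_*'(1-\alpha f_*)\,dv_*\,d\omega,\qquad L=\int Bf_*(1-\alpha f')(1-\alpha f_*')\,dv_*\,d\omega .
\]
Define $G_\delta,L_\delta$ in the same way, with $Pf$ in the exclusion factors. Since $(1-\alpha f)G=fL$,
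\[
Q_\delta(f)=\alpha(f-Pf)G+(1-\alpha Pf)(G_\delta-G)-f(L_\delta-L).
\]
The function $(f-Pf)/\delta$ is bounded and has mean zero on every cell, so it tends to zero weakly-$*$. For fixed $v$, the images of $dv_*\,d\omega$ under $v_*$, $v'$ and $v_*'$ are absolutely continuous. Hence $(G_\delta-G)/\delta$ and $(L_\delta-L)/\delta$ tend to zero pointwise, and they are locally bounded. But $\int_{|v|\le1}G|f-Pf|\ge c\delta$, because $G>0$ and $f$ is smooth and not constant on the unit ball. So $\|Q_\delta(f)\|_0\ge c'\delta$, a contradiction. \qed

\subsection{Proof of Theorem \ref{sharp}(b)}
Take a small square in $\R^3$. Choose smooth functions $a,b\ge0$ with disjoint compact supports, $a$ positive at two opposite vertices and $b$ positive at the other two. Then
\[
J:=\int B\,b\,b_*\,a'a_*'\,dv\,dv_*\,d\omega>0 .
\]
Let $\phi$ be smooth and bounded, equal to $1$ on the support of $a$ and to $0$ on that of $b$. Let $f_0\le1/(8\alpha)$ be a smooth, compactly supported probability density that is positive on both supports.

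For $\theta\in[1,2]$ and $l\in\mathbb Z$ put $\lambda_l=\theta+2\pi l$ and $m_l=2\sin(\theta/2)/\lambda_l$. Define, for $x\in\R$,
\[
U(x)=e^{i\theta(\lfloor x\rfloor+1/2)}=\sum_lm_le^{i\lambda_lx},\qquad Z(x)=m_1e^{i\lambda_0x}-m_0e^{i\lambda_1x}.
\]
On each interval $[n,n+1)$ the function $U$ is constant, and $e^{i\lambda_lx}$ has mean $m_lU$. So $Z$ has mean zero there. With $v^1$ the first coordinate of $v$, set
\[
g^\theta=f_0+a\operatorname{Re}U(v^1/\delta)+\tau b\operatorname{Re}Z(v^1/\delta),\qquad\text{so that}\qquad Pg^\theta=f_0+a\operatorname{Re}U(v^1/\delta)+O(\delta).
\]
We take $a$ and $\tau$ small enough that $0\le g^\theta\le2f_0$. We also divide $g^\theta$ by its integral, which is $1+O(\delta)$ and affects none of the limits below. The initial state is
\[
W_0^N=\int_1^2W_{g^\theta}^N\,d\theta .
\]

Lemma \ref{cond} gives $f_k^N(0)\le C^k$. Together with \eqref{marton}, \eqref{chaos} and \eqref{sample}, it shows that $f_k^N(0)-\int_1^2(g^\theta)^{\otimes k}d\theta\to0$ in $L^1$. Expand $(g^\theta)^{\otimes k}$. Every term other than $f_0^{\otimes k}$ has the form $A(\theta)\exp(i\theta\sum\pm v_j^1/\delta)$, with a nonempty sum and with $A$ bounded in $C^1[1,2]$ uniformly in $\delta$. Its integral in $\theta$ tends to zero for almost every $(v_1,\dots,v_k)$. Hence $f_k^N(0)\to f_0^{\otimes k}$ in $L^1$.

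We now compute the limit of $\int\phi\,Q_\delta(g^\theta)$. Expand the four factors at $v,v_*,v',v_*'$ in exponentials, with frequencies $\kappa_1,\dots,\kappa_4\in\{0,\pm\lambda_l\}$. The series for $U$ is handled through its Fej\'er means, which are bounded and converge in $L^1(0,1)$. The first coordinates of $v,v_*,v'$ have an absolutely continuous joint distribution, and $v_*'=v+v_*-v'$. By the Riemann-Lebesgue lemma, only the terms with $\kappa_1=\kappa_2=-\kappa_3=-\kappa_4$ survive. Therefore
\[
\int\phi\,Q_\delta(g^\theta)\to\int\phi\,Q(f_0)+\Xi(\theta,\tau),\qquad\Xi=\frac{\alpha^2}{16}\sum_lm_l^2\int B\,[\phi]\,c_l(v)c_l(v_*)\,a'a_*'\,dv\,dv_*\,d\omega ,
\]
where $c_0=m_0a+\tau m_1b$, $c_1=m_1a-\tau m_0b$, and $c_l=m_la$ for the other $l$. The coefficient of $\tau^2$ in $\Xi$ is $\frac14\alpha^2m_0^2m_1^2J>0$. So we can fix a small $\tau$ with $\bar\Xi:=\int_1^2\Xi\,d\theta\ne0$.

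Let $g_t^\theta$ be the mean of the reference process started from $\pi_{g^\theta}$, with $R=N^{1/6}$. By \eqref{XY}, $f_1^N(t)-\int_1^2g_t^\theta\,d\theta\to0$ in $L^1$. By \eqref{celleq}, $\|g_t^\theta-g^\theta\|_2\le Ct$ for $t\le1$, and then \eqref{lip} gives
\[
\int\phi\,(g_t^\theta-g^\theta)=t\int\phi\,Q_\delta(g^\theta)+O(t^2+\delta),
\]
uniformly in $\theta$. The same expansion holds for $f_t$, with $Q$ in place of $Q_\delta$. Thus
\[
\limsup_N\Big|\int\phi\,(f_1^N(t)-f_t)-t\,\bar\Xi\Big|\le Ct^2 ,
\]
which excludes weak convergence for small $t>0$. \qed

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{A.1. Proof of \eqref{gain}}
Let first $0\le m\le1/\alpha$ be a function. By the collision change of variables, it suffices to show that, for every $v$,
\begin{equation}\label{pointwise}
\int(1+|z|)\,w\,m(v')\,m(v_*')\,dv_*\,d\omega\le C\jb v^2(1+\|m\|_3).
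\end{equation}
Write $v_*=v+s\omega+y$ with $y\perp\omega$. Then $v'=v+s\omega$, $v_*'=v+y$, $|z|=|v'-v_*'|$ and $w=\jb{v'}^2+\jb{v_*'}^2$. We use the identities
\[
\int_{S^2}\int_\R F(s\omega)\,ds\,d\omega=2\int_{\R^3}\frac{F(p)}{|p|^2}\,dp,\qquad\int_{S^2}\int_{\omega^\perp}F(y)\,dy\,d\omega=2\pi\int_{\R^3}\frac{F(p)}{|p|}\,dp .
\]
Where $|s|\le1$ we bound $m(v')$ by $1/\alpha$, and where $|y|\le1$ we bound $m(v_*')$ by $1/\alpha$. These two regions contribute at most
\[
C\int(1+|p|^{-2})\big(\jb v^2+\jb{v+p}^2\big)\,m(v+p)\,dp\le C\jb v^2(1+\|m\|_2).
\]
Now let $|s|,|y|>1$. If $|v_*'|\le|v'|$, bound $m(v_*')$ by $1/\alpha$ and note that $y$ ranges over a disc of area at most $\pi|v'|^2$. Otherwise, bound $m(v')$ by $1/\alpha$ and note that $s$ ranges over an interval of length at most $2|v_*'|$. These regions contribute at most
\[
C\int_{|p|>1}\Big(\frac{\jb{v+p}^5}{|p|^2}+\frac{\jb{v+p}^4}{|p|}\Big)m(v+p)\,dp\le C\jb v^2\|m\|_3 ,
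\]
because $\jb{v+p}\le2\jb v|p|$ for $|p|>1$. This proves \eqref{pointwise}.

For $m\in\K$ it is enough to take $\varrho=\one_\Delta$. Moving $v$ and $v_*$ within their cells, with $\omega$ fixed, moves $v'$ by at most $3\delta$ and changes $(1+|z|)w$ by a bounded factor. So we may replace $m$ by the function $Pm\le1/\alpha$ and $\Delta$ by its $3\delta$-neighbourhood, and apply the first case.

\subsection*{A.2. Proof of \eqref{marton}}
This is Marton's coupling \cite{Marton}, with weights as in \cite{BV}. Enumerate the cells. Let $p_i$ be the law of the content of the $i$-th cell under $\pi_g$, and let $q_i$ be its law under $W^N$ given the preceding cells. Couple $q_i$ and $p_i$ maximally, one cell after another. Let $\rho=\jb v^r$ on an occupied cell and $\rho=0$ on an empty one. The $i$-th cell contributes to $N\|\mu^X-\mu^Y\|_r$ the conditional mean
\[
\int\rho\,|q_i-p_i|\le\Big(2\int\rho^2(q_i+p_i)\Big)^{1/2}\Big(\int(\sqrt{q_i}-\sqrt{p_i})^2\Big)^{1/2}\le\Big(2H(q_i|p_i)\int\rho^2(q_i+p_i)\Big)^{1/2}.
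\]
Take expectations, sum over $i$ and apply the Cauchy-Schwarz inequality. The chain rule $\sum_i\E H(q_i|p_i)=H(W^N|\pi_g)$ gives \eqref{marton}.

\begin{thebibliography}{99}
\bibitem{AP} G. An, S. Park, \emph{On the Boltzmann-Fermi-Dirac equation for hard potential: global existence and uniqueness, Gaussian lower bound, and moment estimates}, arXiv:2511.02273.
\bibitem{BCEP} D. Benedetto, F. Castella, R. Esposito, M. Pulvirenti, \emph{On the weak-coupling limit for bosons and fermions}, Math. Models Methods Appl. Sci. 15 (2005), 1811--1843.
\bibitem{BV} F. Bolley, C. Villani, \emph{Weighted Csisz\'ar-Kullback-Pinsker inequalities and applications to transportation inequalities}, Ann. Fac. Sci. Toulouse Math. 14 (2005), 331--352.
\bibitem{CW} E. Carlen, B. Wennberg, \emph{A Kac model with exclusion}, Ann. Inst. H. Poincar\'e Probab. Statist. 59 (2023), 743--773.
\bibitem{Chatterjee} S. Chatterjee, \emph{A new method of normal approximation}, Ann. Probab. 36 (2008), 1584--1610.
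\bibitem{CPP} M. Colangeli, F. Pezzotti, M. Pulvirenti, \emph{A Kac model for fermions}, Arch. Ration. Mech. Anal. 216 (2015), 359--413. Numbering refers to arXiv:1307.7907.
\bibitem{Darroch} J. N. Darroch, \emph{On the distribution of the number of successes in independent trials}, Ann. Math. Statist. 35 (1964), 1317--1321.
\bibitem{Dolbeault} J. Dolbeault, \emph{Kinetic models and quantum effects: a modified Boltzmann equation for Fermi-Dirac particles}, Arch. Ration. Mech. Anal. 127 (1994), 101--131.
\bibitem{Duerinckx} M. Duerinckx, \emph{On the size of chaos via Glauber calculus in the classical mean-field dynamics}, Comm. Math. Phys. 382 (2021), 613--653.
\bibitem{ES} B. Efron, C. Stein, \emph{The jackknife estimate of variance}, Ann. Statist. 9 (1981), 586--596.
\bibitem{ESY} L. Erd\H os, M. Salmhofer, H.-T. Yau, \emph{On the quantum Boltzmann equation}, J. Stat. Phys. 116 (2004), 367--380.
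\bibitem{FW} X. Feng, Z. Wang, \emph{Quantitative Kac's particle approximation for the Landau equation with Coulomb interactions}, arXiv:2612.05077.
\bibitem{FM} N. Fournier, S. Mischler, \emph{Propagation of chaos for the homogeneous Boltzmann equation with moderately soft potentials}, arXiv:2512.24065.
\bibitem{Heydecker} D. Heydecker, \emph{Pathwise convergence of the hard spheres Kac process}, Ann. Appl. Probab. 29 (2019), 3062--3127.
\bibitem{Kac} M. Kac, \emph{Foundations of kinetic theory}, Proc. Third Berkeley Symp. Math. Statist. Probab., vol. III, Univ. California Press, 1956, 171--197.
\bibitem{Liggett} T. M. Liggett, \emph{Interacting Particle Systems}, Springer, 1985.
\bibitem{LL} B. Liu, X. Lu, \emph{On the convergence to equilibrium for the spatially homogeneous Boltzmann equation for Fermi-Dirac particles}, J. Stat. Phys. 190 (2023); arXiv:2212.09287.
\bibitem{Lu} X. Lu, \emph{On spatially homogeneous solutions of a modified Boltzmann equation for Fermi-Dirac particles}, J. Stat. Phys. 105 (2001), 353--388.
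\bibitem{LW} X. Lu, B. Wennberg, \emph{On stability and strong convergence for the spatially homogeneous Boltzmann equation for Fermi-Dirac particles}, Arch. Ration. Mech. Anal. 168 (2003), 1--34.
\bibitem{Marton} K. Marton, \emph{A simple proof of the blowing-up lemma}, IEEE Trans. Inform. Theory 32 (1986), 445--446.
\bibitem{MM} S. Mischler, C. Mouhot, \emph{Kac's program in kinetic theory}, Invent. Math. 193 (2013), 1--147.
\bibitem{Nordheim} L. W. Nordheim, \emph{On the kinetic method in the new statistics and its application in the electron theory of conductivity}, Proc. Roy. Soc. London Ser. A 119 (1928), 689--698.
\bibitem{Norris} J. Norris, \emph{A consistency estimate for Kac's model of elastic collisions in a dilute gas}, Ann. Appl. Probab. 26 (2016), 1029--1081.
\bibitem{Sznitman} A.-S. Sznitman, \emph{\'Equations de type de Boltzmann, spatialement homog\`enes}, Z. Wahrsch. Verw. Gebiete 66 (1984), 559--592.
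\bibitem{UU} E. A. Uehling, G. E. Uhlenbeck, \emph{Transport phenomena in Einstein-Bose and Fermi-Dirac gases}, Phys. Rev. 43 (1933), 552--561.
\end{thebibliography}

\end{document}
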